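# Bi-freeness with amalgamation from consecutive orders of cumulants or from sub-Catalan growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charlesworth, Nelson and Skoufranis proved that pairs of faces are bi-free over an algebra $B$ if and only if all their mixed cumulants vanish. We show that, when the faces are C\*-algebras, much less suffices. If the mixed cumulants of two consecutive orders vanish, then so do those of every lower order. If the mixed cumulants of order $n$ merely have norm $o(2^n n^{-3/2})$, then the family is bi-free. Both statements are sharp.

## 1. Introduction

### Setting

A *$B$-$B$-noncommutative probability space* [CNS2] consists of a unital algebra $\mathcal A$, commuting unital embeddings $b\mapsto L_b$ of $B$ and $b\mapsto R_b$ of $B^{\rm op}$ into $\mathcal A$, and a unital linear map $E:\mathcal A\to B$ such that
$$E(L_bR_{b'}T)=bE(T)b',\qquad E(TL_b)=E(TR_b).$$
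A *pair of $B$-faces* is a pair $(C,D)$ of subalgebras such that $C$ contains $L_B$ and commutes with $R_B$, while $D$ contains $R_B$ and commutes with $L_B$.

Fix a family $(C_k,D_k)_{k\in I}$ of such pairs. We write $\kappa(T_1,\dots,T_n)$ for the $B$-valued bi-free cumulant of order $n$. Each entry is taken from a specified face, so it has a side (left or right) and a label $k\in I$. The cumulant is *mixed* if the labels are not all equal.

### Previous results

Speicher [S1, S2] characterized freeness, and freeness over $B$, by the vanishing of all mixed free cumulants. Voiculescu [V] introduced bi-freeness, Mastnak and Nica [MN] proposed its cumulants, and the scalar characterization was proved in [CNS1]. The general result is the following.

**Theorem 0** [CNS2, Theorem 8.1.1]. *The family is bi-free over $B$ if and only if its mixed cumulants of all orders $n\ge2$ vanish.*

Later, Charlesworth [C] characterized bi-freeness, also with amalgamation, by the vanishing of alternating centred moments. Gu and Skoufranis [GS] extended Theorem 0 to conditional bi-freeness. Katsimpas and Skoufranis [KS] developed analytic extensions of the cumulants. All these criteria demand exact identities, and the cumulant criteria demand them at every order. We remove each of these requirements.

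### New results

Call the family a **C\*-family** if the following conditions hold.

1. $B$ and all the faces are unital C\*-algebras, and $L:B\to C_k$ and $R:B^{\rm op}\to D_k$ are \*-homomorphisms.
2. $E$ is positive on each face.
3. For each $W\in\mathcal A$, the map $x\mapsto E(xW)$ is norm continuous on each face.

We assume no faithfulness, no traciality, and no commutation between left and right faces. One example is any family of pairs of unital C\*-subalgebras of a C\*-algebra with a state, with $B=\mathbb C$.

For another, let $E_B:\mathcal M\to B$ be a conditional expectation of unital C\*-algebras. Let $\mathcal A$ be the bounded operators on the Banach space $\mathcal M$, with $E(T)=E_B(T1)$. As faces, take the left and right multiplications by C\*-algebras between $B$ and $\mathcal M$. If every $D_k$ equals $R_B$, this recovers freeness over $B$ and Speicher's cumulants.

For a C\*-family and $n\ge 2$, put
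$$K_n=\sup\{\|\kappa(T_1,\dots,T_n)\| : \text{the cumulant is mixed and all }\|T_i\|\le1\}\in[0,\infty].$$
Theorem 0 says that bi-freeness is equivalent to $K_n=0$ for all $n$.

**Theorem 1.** *For a C\*-family, $K_n=K_{n+1}=0$ implies $K_j=0$ for all $2\le j\le n+1$. Hence the family is bi-free over $B$ if and only if $K_n=K_{n+1}=0$ for infinitely many $n$.*

One cannot pass to lower orders by inserting identity operators, as one can for moments, because every cumulant of order at least two with an entry $1$ is zero.

**Theorem 2.** *A C\*-family is bi-free over $B$ if and only if*
$$K_n=o(2^nn^{-3/2}).$$
*More precisely, if $m$ is the least order with $K_m\ne0$, then*
$$\limsup_{n\to\infty}\frac{n^{3/2}K_n}{2^n}\ \ge\ \frac{K_m}{2^{m+1}\sqrt{2\pi}}.$$

To my knowledge, both theorems are new even for ordinary freeness over $\mathbb C$.

Both are sharp. Section 6 gives a C\*-family that is not bi-free, has $K_n=0$ for all odd $n$, and has $K_n\sim 2^nn^{-3/2}/\sqrt{2\pi}$ for even $n$. For freeness, we also obtain a zero–two law: $\limsup K_n^{1/n}$ is always $0$ or $2$.

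Theorem 0 is purely algebraic, but some hypothesis on the faces is needed for our results: both fail for non-self-adjoint faces (Example 6.3). There is, however, a version without any topology.

**Theorem 3.** *Let $B$ be any unital complex algebra. Suppose each face other than $L_B$ and $R_B$ contains an idempotent $p$ with $E(p)=t1$ for some $t\in\mathbb C\setminus\{0,1\}$. If the mixed cumulants of orders $n$ and $n+1$ vanish, then so do those of all lower orders. If the numbers $t$ are transcendental, vanishing at order $n$ alone suffices.*

Thus one order suffices when $B=\mathbb C$ and $E$ is a normal state on faces that are diffuse von Neumann algebras.

### Method

We show that a nonzero mixed cumulant of least order propagates linearly to higher orders through free Appell polynomials (Section 3). This reduces the problem to two statements about a single conditional expectation: a density theorem (Section 4) and a growth estimate (Section 5).

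The scalar free Appell polynomials and their resolvent generating function are due to Anshelevich [A]. The use of the Earle–Hamilton theorem for operator-valued transforms follows [HRS].

## 2. Free Appell polynomials

Let $B\subset\mathcal C$ be a unital inclusion of algebras, and let $E:\mathcal C\to B$ be a unital $B$-bimodule map. Define multilinear maps $P_n:\mathcal C^n\to\mathcal C$ recursively by $P_0=1$ and
$$y_1\cdots y_n=\sum_{S=\{s_1<\dots<s_j\}\subset\{1,\dots,n\}}e_0\,P_j(y_{s_1}e_1,\dots,y_{s_j}e_j).\tag{2.1}$$
Here $s_0=0$, $s_{j+1}=n+1$, and
$$e_i=E(y_{s_i+1}\cdots y_{s_{i+1}-1})$$
is the expectation of the $i$-th gap of $S$. Empty products equal $1$. The full set $S$ contributes $P_n(y_1,\dots,y_n)$, and the empty set contributes $E(y_1\cdots y_n)$. For example, $P_1(y)=y-E(y)$. We abbreviate $P_n[y]=P_n(y,\dots,y)$.

A *bracketed monomial* is obtained from $y_1\cdots y_n$ by applying $E$ to some subintervals, any two of which are nested or disjoint. By induction, $P_n$ is a linear combination of bracketed monomials with universal integer coefficients.

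Consequently, for $n\geq 1$, $P_n$ is a $B$-bimodule map on $\mathcal C\otimes_B\cdots\otimes_B\mathcal C$. If $E$ preserves an involution, taking adjoints in (2.1) gives
$$P_n(y_1,\dots,y_n)^*=P_n(y_n^*,\dots,y_1^*).\tag{2.2}$$

**Lemma 2.1.** *For $y\in\mathcal C$, there is a unique formal series $\omega\in B[[z]]$ with constant term $1$ such that $g=(\omega-zy)^{-1}$ satisfies $E(g)=1$. Moreover,*
$$g=\sum_{j\ge0}z^jP_j[y],\tag{2.3}$$
*and for $x\in\mathcal C$,*
$$P_{j+1}(y,\dots,y,x)=P_j[y]x-\sum_{i=0}^jP_i[y]\,E(P_{j-i}[y]x).\tag{2.4}$$

*Proof.* For $n\ge1$, the coefficient of $z^n$ in $E(g)$ is $-\omega_n$ plus terms involving only earlier coefficients of $\omega$. This gives existence and uniqueness.

Put $Y=zy\omega^{-1}$. Then $(1-Y)^{-1}=\omega g$, and this has expectation $\omega$. Apply (2.1) to $Y^n$ and sum over $n\ge0$. Each gap sums to $\omega$, and $Y\omega=zy$. Hence $\omega g=\omega\sum_jz^jP_j[y]$, which is (2.3).

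Now do the same for $Y^nx$, separating the sets $S$ that contain the last position from those that do not. In the second case, the last gap sums to $\omega E(gx)$. We obtain
$$\omega gx=\omega\sum_{j\ge0}z^jP_{j+1}(y,\dots,y,x)+\omega gE(gx),$$
which is (2.4). ∎

Define polynomials $c_j\in\mathbb Z[t]$ by requiring $s=\sum_{j\ge1}c_j(t)z^j$ to satisfy
$$s=z(1-ts)(1+(1-t)s).\tag{2.5}$$
Then $c_1=1$, and $c_j(0)=1$ for all $j$.

**Lemma 2.2.** *For $j\ge1$, the polynomials $c_j$ and $c_{j+1}$ are coprime in $\mathbb C[t]$. If $p$ is an idempotent commuting with $h=E(p)$, then*
$$P_j[p]=c_j(h)(p-h).$$

*Proof.* Put $a=1-2t$ and $Q=1-az+2t(1-t)zs$. Equation (2.5) gives $Q^2=1-2az+z^2$, so
$$(1-2az+z^2)\,\partial_zQ=(z-a)Q.$$
Comparing coefficients and cancelling $2t(1-t)$ gives
$$(j+2)c_{j+1}=(2j+1)ac_j-(j-1)c_{j-1}\qquad(j\ge2).$$
A common root of two consecutive polynomials would therefore be a root of $c_1=1$.

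For the second assertion, substitute $h$ for $t$ and put
$$g=1+s(p-h)=(1+(1-h)s)p+(1-hs)(1-p).$$
Then $E(g)=1$, and (2.5) gives $g^{-1}=(1-hs)^{-1}-zp$. Apply Lemma 2.1. ∎

For $d\ge2$, define the $B$-bimodule
$$J_d(\mathcal C)=\operatorname{span}\big(B\cup P_d(\mathcal C^d)\cup P_{d+1}(\mathcal C^{d+1})\big).$$

**Lemma 2.3.** *If $p$ is an idempotent commuting with $h=E(p)$, then $(p-h)\mathcal C\subset J_d(\mathcal C)$. If $h=t1$ with $t$ transcendental, then $B\cup P_d(\mathcal C^d)$ already spans $\mathcal C$.*

*Proof.* The bimodule $J_d$ contains $c_d(h)(p-h)$ and $c_{d+1}(h)(p-h)$. By Bézout's identity it contains $p-h$, and hence $P_i[p]B$ for all $i\ge0$.

Now (2.4) shows that $c_j(h)(p-h)x\in J_d$ for $j=d-1,d$ and every $x\in\mathcal C$. A second use of Bézout's identity gives $(p-h)x\in J_d$.

If $t$ is transcendental, then $c_d(t)$ and $c_{d-1}(t)$ are nonzero, so the argument needs only $P_d$. Since $p-t$ is invertible, the last assertion follows. ∎

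When $E$ preserves an involution and $p$ is a projection, (2.2) also gives $\mathcal C(p-h)\subset J_d(\mathcal C)$.

## 3. Propagation of the first nonzero mixed cumulant

Order the positions of a tuple by listing the left positions increasingly and then the right positions decreasingly. Call this order $\prec$. The bi-noncrossing partitions are those that are noncrossing for $\prec$. We use the following facts from [CNS2].

**(F1)** (Definitions 5.1.1 and 6.1.3.) We have $E(T_1\cdots T_n)=\sum_\pi\kappa_\pi(T_1,\dots,T_n)$, summed over bi-noncrossing partitions, and $\kappa$ is a linear combination of the partitioned moments $E_\pi$. In the recursion defining $E_\pi$, the first entry is only ever multiplied on the right, by elements independent of it. Thus, for fixed $T_1,\dots,T_q$, there is $W\in\mathcal A$ with
$$\kappa(x,T_1,\dots,T_q)=E(xW)$$
for all left entries $x$.

**(F2)** (Bi-multiplicativity: Definition 4.2.1 and Corollary 6.2.2.) The value $\kappa_\pi$ is a nested product of cumulants, one for each block, in which left entries are multiplied by elements of $L_B$ and right entries by elements of $R_B$. In particular, let $V$ be a $\prec$-interval that is a union of blocks, and let $b=\kappa_{\pi|V}$.

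- If $V$ is an initial interval, then $\kappa_\pi=b\,\kappa_{\pi|V^c}$.
- If $V$ is an interior interval immediately preceded by a left entry $T_i$, then $\kappa_\pi$ equals $\kappa_{\pi|V^c}$ with $T_i$ replaced by $T_iL_b$.

**(F3)** (Proposition 6.4.1.) A cumulant of order at least two vanishes if it has a left entry in $L_B$ or a right entry in $R_B$.

**(F4)** (Theorem 9.1.5.) For left entries $y_1,\dots,y_n$,
$$\kappa(y_1\cdots y_n,T_1,\dots,T_q)=\sum_{\sigma\vee\pi_0=\mathbf 1}\kappa_\sigma(y_1,\dots,y_n,T_1,\dots,T_q).$$
Here $\mathbf 1$ is the one-block partition, and $\pi_0$ consists of the block $\{1,\dots,n\}$ and singletons. Since $\{1,\dots,n\}$ is a $\prec$-interval, the condition on $\sigma$ says that every block of $\sigma$ meets it.

Replacing $B$ by $B^{\rm op}$ and exchanging left and right preserves the definitions and the cumulants. We may therefore always assume that the first entry of a given cumulant is a left entry.

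Identify $B$ with $L_B\subset C_k$. Then $E|_{C_k}$ is a $B$-bimodule map, so Section 2 applies. For a C\*-family, it is a conditional expectation of C\*-algebras.

**Proposition 3.1.** *Suppose all mixed cumulants of order less than $m$ vanish. Let $\mathbf T=(T_1,\dots,T_q)$, with $1\le q\le m-1$, have an entry whose label is not $k$. Put $\psi(x)=\kappa(x,\mathbf T)$ for $x\in C_k$. Then $\psi(B)=0$, and for all $n\ge1$ and $y_1,\dots,y_n\in C_k$,*
$$\kappa(y_1,\dots,y_n,\mathbf T)=\psi(P_n(y_1,\dots,y_n)).\tag{3.1}$$

*Proof.* By (F1) and (F3), $\psi$ is left $B$-linear and vanishes on $B$. We prove (3.1) by induction on $q$.

Fix an entry $T_*$ whose label is not $k$. If $\mathbf T'$ is a proper subtuple containing $T_*$, then $\kappa(x,\mathbf T')=0$ for all $x\in C_k$, since this is a mixed cumulant of order less than $m$. The induction hypothesis gives
$$\kappa(x_1,\dots,x_j,\mathbf T')=0\qquad(j\ge1,\ x_i\in C_k).\tag{3.2}$$
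This remains true if the entries of $\mathbf T'$ are replaced by other elements of the same faces. When $q=1$, there is no such subtuple.

Consider a partition $\sigma$ in (F4). The block containing $T_*$ also contains some $y_i$. By (3.2) and (F2), $\kappa_\sigma$ vanishes unless this block contains all of $\mathbf T$.

In the surviving terms, this block meets $\{1,\dots,n\}$ in a nonempty set $S=\{s_1<\dots<s_j\}$. The other blocks form arbitrary noncrossing partitions of the separate gaps of $S$. Summing over those partitions by (F1) and (F2), we obtain
$$\psi(y_1\cdots y_n)=\sum_{S\ne\varnothing}e_0\,\kappa(y_{s_1}e_1,\dots,y_{s_j}e_j,\mathbf T).$$
Applying $\psi$ to (2.1) gives the same recursion for the maps $\psi\circ P_j$. Induction on $n$ proves (3.1). ∎

**Proof of Theorem 3.** Suppose the least order $m$ of a nonzero mixed cumulant is less than $n$. Choose $k$ and $\mathbf T$, with $q=m-1$, such that $\psi\ne0$. In particular, $C_k\ne L_B$.

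Put $d=n-m+1\ge2$. By (3.1), vanishing at orders $n$ and $n+1$ implies $\psi(J_d(C_k))=0$. Since $p-t$ is invertible, Lemma 2.3 gives $J_d(C_k)=C_k$, a contradiction. For transcendental $t$, use the second assertion of that lemma. ∎

## 4. A density theorem and the proof of Theorem 1

**Theorem 4.1.** *Let $E:\mathcal C\to B$ be a conditional expectation for a unital inclusion of C\*-algebras. For every $d\ge2$, the space $J_d(\mathcal C)$ is norm dense in $\mathcal C$.*

The algebra $\mathcal C$ may have no nontrivial projections. We will produce projections suitable for Lemma 2.3 in larger algebras.

*Proof.* Write $J=J_d$. Call a normal conditional expectation $E:\mathcal M\to\mathcal N$ of von Neumann algebras *good* if $J(\mathcal M)$ is weak\* dense in $\mathcal M$. We show that every normal conditional expectation is good.

The description of $P_j$ by bracketed monomials has two consequences.

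**(a)** Each $P_j$ is separately weak\* continuous. Restricting its arguments to a set with weak\* dense span therefore does not change the weak\* closed span of its values.

**(b)** If $e\in\mathcal N$ is a projection, then $J(e\mathcal Me)\subset J(\mathcal M)$. Hence $E$ is good if its restrictions $e_i\mathcal Me_i\to e_i\mathcal Ne_i$ are good for some net of projections $e_i\uparrow1$ in $\mathcal N$.

**Step 1: $E$ preserves a faithful normal tracial state $\tau$.**

Let $\rho\in\mathcal M_*$ annihilate $J(\mathcal M)$. Form the tracial ultrapowers $\widetilde{\mathcal N}\subset\widetilde{\mathcal M}$ along a free ultrafilter $\mathcal U$ on $\mathbb N$, with $E$ acting coordinatewise. The functional
$$\tilde\rho((x_i))=\lim_{\mathcal U}\rho(x_i)$$
is normal, extends $\rho$, and annihilates $J(\widetilde{\mathcal M})$.

Projections in $\widetilde{\mathcal M}$ lift to sequences of projections in $\mathcal M$. Therefore the function
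$$p\mapsto\|p-E(p)\|_2^2=\tau(p)-\tau(E(p)^2)$$
has the same supremum over the projections of both algebras. A maximizing sequence in $\mathcal M$ defines a maximizer $p\in\widetilde{\mathcal M}$. Put $h=E(p)$.

For self-adjoint $a\in\widetilde{\mathcal M}$, differentiating along $e^{isa}pe^{-isa}$ at $s=0$ gives
$$0=\tau(h[a,p])=\tau(a[p,h]).$$
Hence $p$ commutes with $h$. By Lemma 2.3, $\tilde\rho$ vanishes on $(p-h)\widetilde{\mathcal M}+\widetilde{\mathcal M}(p-h)$.

Let $f=1_{\{0,1\}}(h)\in\widetilde{\mathcal N}$. Since $E((p-h)^2)=h-h^2$, faithfulness gives $f(p-h)=0$. Also $(p-h)^2\ge h^2(1-h)^2$. Thus the support projection of $p-h$ is exactly $1-f$. By normality, $\tilde\rho$ vanishes on
$$(1-f)\widetilde{\mathcal M}+\widetilde{\mathcal M}(1-f).$$

If $q\le f$ is a projection, then so is $p'=(1-f)p+q$, and
$$\|p'-E(p')\|_2^2=\|p-h\|_2^2+\|q-E(q)\|_2^2.$$
Maximality forces $q\in\widetilde{\mathcal N}$. Hence $f\widetilde{\mathcal M}f\subset\widetilde{\mathcal N}$, and $\tilde\rho$ vanishes there too. So $\rho=0$, and $E$ is good.

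**Step 2: $E$ preserves a faithful normal state $\varphi$.**

We use standard facts about the continuous core; see [T], [HR, §2.1] and [HJKN, §1.3]. The modular group $\sigma$ of $\varphi$ commutes with $E$. Let
$$\widehat{\mathcal N}=\mathcal N\rtimes_\sigma\mathbb R\ \subset\ \widehat{\mathcal M}=\mathcal M\rtimes_\sigma\mathbb R,$$
with implementing unitaries $\lambda_t$. There is a normal conditional expectation $\widehat E:\widehat{\mathcal M}\to\widehat{\mathcal N}$ given by $\widehat E(x\lambda_t)=E(x)\lambda_t$. It preserves the canonical faithful normal semifinite trace, whose restriction to $\widehat{\mathcal N}$ is semifinite.

By Step 1 and (b), applied to finite-trace projections of $\widehat{\mathcal N}$, the expectation $\widehat E$ is good. Moreover,
$$P_j(x_1\lambda_{t_1},\dots,x_j\lambda_{t_j})=P_j\big(x_1,\sigma_{t_1}(x_2),\dots,\sigma_{t_1+\dots+t_{j-1}}(x_j)\big)\lambda_{t_1+\dots+t_j}.$$
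By (a), the elements $x\lambda_t$ with $x\in J(\mathcal M)$ therefore have weak\* dense span in $\widehat{\mathcal M}$.

Let $\rho\in\mathcal M_*$ annihilate $J(\mathcal M)$. Realize $\widehat{\mathcal M}$ in $\mathcal M\bar\otimes\mathcal B(L^2(\mathbb R))$ as usual. The tensor product of $\rho$ with the vector functional of $\xi\in L^2(\mathbb R)$ is a normal functional satisfying
$$x\lambda_t\longmapsto\int_{\mathbb R}\rho(\sigma_{-s}(x))\,\xi(s-t)\overline{\xi(s)}\,ds.$$
Since $J(\mathcal M)$ is $\sigma$-invariant, this functional vanishes on the dense span above, and so it is zero. Taking $t=0$ and letting $|\xi|^2$ concentrate at $0$ gives $\rho=0$.

**Step 3: $E$ is faithful and normal.**

The support projections of normal states on $\mathcal N$ form an increasing net with supremum $1$. If $e$ is the support of $\varphi$, then $\varphi\circ E$ is faithful on $e\mathcal Me$. Apply Step 2 and (b).

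**Step 4: $E$ is normal.**

By the Cauchy–Schwarz inequality,
$$\{x:E(x^*x)=0\}=\{x:E(\mathcal Mx)=0\}.$$
This is a weak\* closed left ideal, so it equals $\mathcal Mp$ for a projection $p$ with $E(p)=0$. It is stable under right multiplication by $\mathcal N$, so $p$ commutes with $\mathcal N$. Lemma 2.3 gives
$$p\mathcal M+\mathcal Mp\subset J(\mathcal M).\tag{4.1}$$

Put $q=1-p$. The map $x\mapsto E(x)q$ is a faithful normal conditional expectation from $q\mathcal Mq$ onto $\mathcal Nq$. Its bracketed monomials are those of $E$ multiplied by $q$. Hence
$$J(q\mathcal Mq)\subset qJ(\mathcal M)q\subset J(\mathcal M),$$
where the second inclusion follows from (4.1). Step 3 and (4.1) show that $E$ is good.

**Step 5: the C\*-case.**

Apply Step 4 to $E^{**}:\mathcal C^{**}\to B^{**}$. By (a), $J(\mathcal C)$ is weak\* dense in $\mathcal C^{**}$. By the Hahn–Banach theorem, it is norm dense in $\mathcal C$. ∎

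**Proof of Theorem 1.** Suppose the least order $m$ with $K_m\ne0$ is less than $n$. Choose a nonzero $\psi$ as in Proposition 3.1, with $q=m-1$. It is continuous by (F1) and condition 3. By (3.1), it vanishes on $J_{n-m+1}(C_k)$, contradicting Theorem 4.1. The last assertion follows from Theorem 0. ∎

## 5. The growth estimate and the proof of Theorem 2

Let $E:\mathcal C\to B$ again be a conditional expectation of unital C\*-algebras. We first show that the series $\sum_nP_n[y]$ converges for $\|y\|<1/2$. We then compare its values inside this ball with its boundary values.

We use the Earle–Hamilton theorem [EH]. It states that a holomorphic self-map of a bounded domain in a Banach space, whose image has positive distance from the complement of the domain, has a unique fixed point, and that all its orbits converge to that point.

**Lemma 5.1.** *Let $\|y\|\le r<1/2$. There is exactly one $\omega\in B$ such that*
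$$\|\omega-1\|<\tfrac12,\qquad E((\omega-y)^{-1})=1.$$
*Put $g(y)=(\omega-y)^{-1}$.*

*(i) We have $g(y)=\sum_{n\ge0}P_n[y]$, with convergence in norm, and $\|g(y)\|\le(1-2r)^{-1}$.*

*(ii) The element $b=\operatorname{Re}\omega-\frac12$ is positive and invertible, and $x=\operatorname{Im}g(y)$ satisfies*
$$E(x)=0,\qquad E(xbx)\le\big(1-\sqrt{1-4r^2}\big)b.$$

*Proof.* Let $U=\{\omega\in B:\|\omega-1\|<1/2\}$. For $\omega\in U$, the element $Y=y\omega^{-1}$ has norm less than $1$, so $\operatorname{Re}(1-Y)^{-1}\ge1/2$. Thus
$$G(\omega)=E((\omega-y)^{-1})=\omega^{-1}E((1-Y)^{-1})$$
is invertible. Put $H=H(\omega)=\omega-G(\omega)^{-1}$, and write
$$(\omega-y)^{-1}G(\omega)^{-1}=1+w,\qquad E(w)=0.$$
Then $y(1+w)=H+\omega w$. Apply $v\mapsto E(v^*v)$ to both sides and use $y^*y\le r^2$. This gives
$$H^*H+E\big(w^*(\omega^*\omega-r^2)w\big)\le r^2.\tag{5.1}$$
Since $\omega^*\omega\ge1/4$, it follows that $\|H\|\le r$.

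The Earle–Hamilton theorem therefore applies to $\omega\mapsto1+H(\omega)$ on $U$. Its fixed points are exactly the solutions of $G(\omega)=1$. The unique solution satisfies $\|\omega-1\|\le r$, which gives the bound on $\|g(y)\|$.

Now replace $y$ by $zy$, where $|z|\,\|y\|<1/2$. The iterates starting at $1$ are uniformly bounded holomorphic functions of $z$. Their pointwise limit $\omega(z)$ is therefore holomorphic, and $\omega(0)=1$. Its Taylor series is the formal series of Lemma 2.1. Evaluating the Taylor series of $(\omega(z)-zy)^{-1}$ at $z=1$ proves (i).

For (ii), write $\omega=\frac12+\eta$ and $\epsilon=\frac14-r^2$. Then $b=\operatorname{Re}\eta\ge\frac12-r$. At the fixed point, $H=\eta-\frac12$ and $w=g(y)-1$. So (5.1) reads
$$E\big(w^*(b+\eta^*\eta+\epsilon)w\big)\le b-\eta^*\eta-\epsilon.$$
By uniqueness, the solution for $y^*$ is $\omega^*$. Applying the last inequality to $y$ and to $y^*$ gives
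$$E(w^*bw)\le b-\eta^*\eta-\epsilon,\qquad E(wbw^*)\le b-\eta\eta^*-\epsilon.$$
We have $x=\operatorname{Im}w$, so $E(x)=0$. Furthermore,
$$\tfrac12(w^*bw+wbw^*)=(\operatorname{Re}w)b(\operatorname{Re}w)+xbx,\qquad \tfrac12(\eta^*\eta+\eta\eta^*)\ge b^2.$$
Averaging the two inequalities gives
$$E(xbx)\le b-b^2-\epsilon\le(1-2\sqrt\epsilon)\,b.\qquad∎$$

Let $\mathcal S$ be the set of self-adjoint $x\in\mathcal C$ such that $E(x)=0$ and
$$E(xbx)\le\theta b$$
for some positive invertible $b\in B$ and some $0\le\theta<1$. For $x\in\mathcal S$, put
$$y_x=\tfrac12-(1+ix)^{-1}.$$
The element $2y_x=(ix-1)(1+ix)^{-1}$ is unitary, so $\|y_x\|=1/2$.

**Lemma 5.2.** *For $x\in\mathcal S$, we have $g(ty_x)\to1+ix$ in norm as $t\uparrow1$.*

*Proof.* Put $\gamma=1+ix$, and let $\Phi(c)=E(xcx)$ for $c\in B$. The map $\Phi$ is positive, and $\Phi^j(1)\le\|b^{-1}\|\theta^jb$. Thus $(\mathrm{id}-\Phi)^{-1}=\sum_{j\ge0}\Phi^j$ exists.

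The function $\Psi(\omega,t)=E((\omega-ty_x)^{-1})$ is holomorphic near $(1/2,1)$. At that point it equals $E(\gamma)=1$, and its derivatives are
$$\partial_\omega\Psi[c]=-E(\gamma c\gamma)=-(c-\Phi(c)),\qquad \partial_t\Psi=E(\gamma y_x\gamma)=-\tfrac12(1+\Phi(1)).$$
The implicit function theorem gives a solution of $\Psi(\omega(t),t)=1$ with
$$\omega(t)=\tfrac12+(1-t)v+O((1-t)^2),\qquad v=\tfrac12\sum_{j\ge0}\Phi^j(1+\Phi(1))\ge\tfrac12.$$
For $t<1$ sufficiently close to $1$,
$$\|1-\omega(t)\|\le\tfrac12-\tfrac12(1-t)+O((1-t)^2)<\tfrac12.$$
By the uniqueness in Lemma 5.1, $g(ty_x)=(\omega(t)-ty_x)^{-1}$. This tends to $\gamma$. ∎

**Theorem 5.3.** *Let $\psi$ be a bounded linear map from $\mathcal C$ to a Banach space, with $\psi(B)=0$. Put*
$$a_n=\sup_{\|y\|\le1}\|\psi(P_n[y])\|.$$
*Then, for $0<t<1$,*
$$\delta(t):=\sum_{n\ge1}a_n2^{-n}(1-t^n)\ \ge\ \frac{\|\psi\|}{4}\sqrt{1-t^2}.\tag{5.2}$$
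*Consequently,*
$$\limsup_{n\to\infty} n^{3/2}2^{-n}a_n\ge\frac{\|\psi\|}{4\sqrt{2\pi}}.\tag{5.3}$$

*Proof.* We may assume that $\delta(0)=\sum_n a_n2^{-n}$ is finite, since otherwise both left sides are infinite. Define a continuous seminorm by
$$N(v)=\max(\|\psi(v)\|,\|\psi(v^*)\|).$$
It satisfies $N(\operatorname{Im}v)\le N(v)$. By (2.2), it also satisfies $N(P_n[y])\le a_n\|y\|^n$.

For $x\in\mathcal S$ and $0\le t<t'<1$, Lemma 5.1(i) gives
$$N\big(g(t'y_x)-g(ty_x)\big)\le\delta(t).$$
Letting $t'\uparrow1$ and using Lemma 5.2, we obtain
$$N\big(1+ix-g(ty_x)\big)\le\delta(t).\tag{5.4}$$
Taking $t=0$ shows that $M=\sup_{x\in\mathcal S}N(x)$ is finite.

If $v$ is self-adjoint and $\|v\|<1$, then $x=v-E(v)$ satisfies $E(x^2)\le\|v\|^2$. Hence $x\in\mathcal S$, and $\psi(x)=\psi(v)$. Splitting an arbitrary element into real and imaginary parts gives
$$\|\psi\|\le2M.\tag{5.5}$$

Fix $0<t<1$ and put $\theta=1-\sqrt{1-t^2}$. For $x\in\mathcal S$, let $x'=\operatorname{Im}g(ty_x)$. By Lemma 5.1(ii) with $r=t/2$, we have $\alpha x'\in\mathcal S$ whenever $0<\alpha<\theta^{-1/2}$. Therefore $N(x')\le M\sqrt\theta$.

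Taking imaginary parts in (5.4) gives $N(x-x')\le\delta(t)$. Taking the supremum over $x\in\mathcal S$, we conclude that
$$M\le M\sqrt\theta+\delta(t).$$
Since $1-\sqrt\theta\ge\frac12\sqrt{1-t^2}$, this and (5.5) prove (5.2).

Finally, suppose the limit superior $\Lambda$ in (5.3) is finite. Comparison with the integral $\int_0^\infty s^{-3/2}(1-e^{-s})\,ds=2\sqrt\pi$ gives
$$\sum_{n\ge1}n^{-3/2}(1-t^n)\sim2\sqrt\pi\sqrt{1-t}\qquad(t\uparrow1).$$
Any fixed finite set of terms contributes only $O(1-t)$ to $\delta(t)$. Hence
$$\limsup_{t\uparrow1}\frac{\delta(t)}{\sqrt{1-t}}\le2\sqrt\pi\,\Lambda.$$
By (5.2), the left side is at least $\sqrt2\,\|\psi\|/4$. This proves (5.3). ∎

**Proof of Theorem 2.** By Theorem 0, it suffices to prove the displayed lower bound. Take a mixed cumulant of the least order $m$ with $K_m\ne0$, and fix contractions $\mathbf T$ as its last $m-1$ entries.

The map $\psi(x)=\kappa(x,\mathbf T)$ is bounded and vanishes on $B$. Proposition 3.1 gives $a_j\le K_{j+m-1}$. Hence (5.3) yields
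$$\limsup_{n\to\infty} n^{3/2}2^{-n}K_n\ge\frac{\|\psi\|}{2^{m+1}\sqrt{2\pi}}.$$
The supremum of $\|\psi\|$ over all choices of sides, labels and $\mathbf T$ is $K_m$. ∎

The proof uses only the cumulants $\kappa(y,\dots,y,\mathbf T)$ with a fixed tail $\mathbf T$. It therefore suffices to assume the bound $o(2^nn^{-3/2})$, uniformly over contractions $y$, for each tail separately.

## 6. Sharpness and a zero–two law

In this section all right faces are $R_B$, so bi-freeness is freeness over $B$. Write $\mathrm{Cat}_j=\frac1{j+1}\binom{2j}{j}$.

**Example 6.1 (both theorems are sharp).** Let $B=\mathbb C$, and let $C_1=C_2=\mathbb C^2$ with the uniform state. These algebras are not free.

The element $u=(1,-1)$ has $R$-transform $(\sqrt{1+4z^2}-1)/(2z)$. Its odd free cumulants vanish, and its cumulant of order $2j$ is $(-1)^{j-1}\mathrm{Cat}_{j-1}$. Every contraction has the form $\alpha+\beta u$ with $|\beta|\le1$. By (F3),
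$$K_{2j+1}=0,\qquad K_{2j}=\mathrm{Cat}_{j-1}\sim\frac{2^{2j}}{\sqrt{2\pi}\,(2j)^{3/2}}.$$
Thus vanishing at infinitely many orders does not suffice in Theorem 1, and $o$ cannot be replaced by $O$ in Theorem 2. The numerical constant in Theorem 2 is within a factor of $8$ of the best possible.

**Example 6.2 (finitely many orders never suffice).** Let $u,v$ be the standard generating reflections of the dihedral group of order $2N$, with its canonical trace. Put $C_1=\operatorname{span}(1,u)$ and $C_2=\operatorname{span}(1,v)$.

Words of length less than $2N$ have the same traces as in $\mathbb Z_2*\mathbb Z_2$. Hence $K_n=0$ for $n<2N$. But $(uv)^N=1$, so the algebras are not free.

**Example 6.3 (self-adjointness cannot be dropped).** Let $s$ be a standard semicircular element of a C\*-probability space $(\mathcal N,\varphi)$. In $M_2(\mathcal N)$, let $B$ be the diagonal scalar matrices, and put
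$$E(x)=\operatorname{diag}(\varphi(x_{11}),\varphi(x_{22})),\qquad a=s\otimes e_{12}.$$
Then $C_1=B+\mathbb Ca$ and $C_2=B+\mathbb Ca^*$ are closed subalgebras.

By the $B$-bimodule properties, a cumulant in $a$ and $a^*$ vanishes unless it is alternating and of even order. The alternating moments of order $2j$ are $\mathrm{Cat}_je_{11}$ and $\mathrm{Cat}_je_{22}$. These are exactly the contributions of the noncrossing pairings, since $\kappa(a,a^*)=e_{11}$ and $\kappa(a^*,a)=e_{22}$.

By induction, all cumulants of order greater than two vanish. Thus $K_n=0$ for all $n\ge3$, although $K_2\ne0$.

For freeness, the exponential rate in Theorem 2 is attained by every family that is not free.

**Corollary 6.4 (zero–two law).** *Let $E:\mathcal M\to B$ be a conditional expectation of unital C\*-algebras, and let $B\subset C_k\subset\mathcal M$ be C\*-subalgebras. Then*
$$\limsup_{n\to\infty}K_n^{1/n}=\begin{cases}0&\text{if the }C_k\text{ are free over }B,\\2&\text{otherwise.}\end{cases}$$

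*Proof.* By Theorems 0 and 2, only the upper bound $2$ remains to be proved.

Expand $E(y_1\cdots y_nw)$ in free cumulants, and group the terms by the block containing $w$. Comparison with (2.1) gives, by induction,
$$\kappa(y_1,\dots,y_n,w)=E(P_n(y_1,\dots,y_n)w).$$

For contractions $y_i\in\mathcal M$, the matrix $Y=\sum_i y_i\otimes e_{i,i+1}\in M_{n+1}(\mathcal M)$ is a contraction. With respect to $E\otimes\mathrm{id}$, the $(1,n+1)$ entry of $P_n[Y]$ is $P_n(y_1,\dots,y_n)$, as one checks on each bracketed monomial. Lemma 5.1(i) and Cauchy's estimate give
$$\|P_n[Y]\|\le\frac{r^{-n}}{1-2r}\qquad(0<r<1/2).$$
Taking $r=n/(2n+2)$ yields $K_{n+1}\le e(n+1)2^n$. ∎

## References

[A] M. Anshelevich, *Appell polynomials and their relatives*, Int. Math. Res. Not. (2004); arXiv:math/0311043.

[C] I. Charlesworth, *An alternating moment condition for bi-freeness*, Adv. Math. 346 (2019); arXiv:1611.01262.

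[CNS1] I. Charlesworth, B. Nelson, P. Skoufranis, *On two-faced families of non-commutative random variables*, Canad. J. Math. 67 (2015); arXiv:1403.4907.

[CNS2] I. Charlesworth, B. Nelson, P. Skoufranis, *Combinatorics of bi-freeness with amalgamation*, Comm. Math. Phys. 338 (2015); arXiv:1408.3251.

[EH] C. J. Earle, R. S. Hamilton, *A fixed point theorem for holomorphic mappings*, Proc. Sympos. Pure Math. 16 (1970), 61–65.

[GS] Y. Gu, P. Skoufranis, *Conditionally bi-free independence with amalgamation*, arXiv:1609.07820.

[HJKN] B. Hayes, D. Jekel, S. Kunnawalkam Elayavalli, B. Nelson, *General solidity phenomena and anticoarse spaces for type III₁ factors*, arXiv:2409.18106.

[HR] C. Houdayer, S. Raum, *Asymptotic structure of free Araki–Woods factors*, arXiv:1406.6160.

[HRS] J. W. Helton, R. Rashidi Far, R. Speicher, *Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints*, Int. Math. Res. Not. (2007).

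[KS] G. Katsimpas, P. Skoufranis, *Bi-free entropy with respect to completely positive maps*, arXiv:2106.13114.

[MN] M. Mastnak, A. Nica, *Double-ended queues and joint moments of left-right canonical operators on full Fock space*, arXiv:1312.0269.

[S1] R. Speicher, *Multiplicative functions on the lattice of non-crossing partitions and free convolution*, Math. Ann. 298 (1994).

[S2] R. Speicher, *Combinatorial theory of the free product with amalgamation and operator-valued free probability theory*, Mem. Amer. Math. Soc. 132 (1998), no. 627.

[T] M. Takesaki, *Theory of Operator Algebras II*, Springer, 2003.

[V] D. Voiculescu, *Free probability for pairs of faces I*, Comm. Math. Phys. 332 (2014); arXiv:1306.6082.
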